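\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\Diff}{\mathsf{Diff}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[An elementary proof of non-smoothability]{An elementary proof of
non-smoothability for groups with a local irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triestino showed that a minimal group of interval homeomorphisms containing a
Diophantine local rotation and a suitable non-differentiable element is not
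semi-conjugate to a sufficiently smooth action. We prove this theorem, with the
same exponent, from Denjoy's classical estimates alone. For the irrational slope
Thompson groups the argument is shorter still, and it excludes faithful $C^2$
actions on the interval with no Diophantine condition.

\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 57M60.
Secondary 37E05, 37E10.}
\end{abstract}

\maketitle

\section{Introduction}

A group of piecewise linear (PL) homeomorphisms\footnote{All group actions
preserve orientation.} may become smooth after a continuous change of
coordinate. Ghys and Sergiescu \cite{GS} discovered that this happens for
Thompson's group $F$. This group is the member $F_2$ of a family: $F_\alpha$
consists of the PL homeomorphisms of $[0,1]$ whose slopes are powers of $\alpha$,
and whose breakpoints and constant terms lie in $\Z[\alpha,\alpha^{-1}]$.

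Irrational slopes behave differently. Hyde and Tatch Moore \cite{HM} observed
that two elements of a PL group can define an irrational rotation on a
subinterval with its endpoints identified, and that this prevents the group from
embedding in $F$. Triestino \cite[Theorem 3.4]{Tr} turned such \emph{local
rotations} into an obstruction to smoothness. He deduced that $F_\alpha$ has no
faithful $C^r$ action on $[0,1]$ when $\alpha$ satisfies the Diophantine
condition $\mathcal D_\delta$ and $r>2+\delta$ \cite[Corollary 1.3]{Tr}.

His proof of the obstruction builds a circle map with two breaks and applies
three results to it: Herman's extension of Denjoy's theorem to maps with breaks
\cite{He}, a theorem of Adouani and Marzougui that removes the breaks \cite{AM},
and the sharp smooth linearization theorem \cite{KT,KO}. The purpose of this note
is to prove the obstruction (Theorem \ref{t.main} below) without citing any of
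them. The first two become unnecessary once the interval is closed up by an
element of the group, since then no break appears. From the third we need only a
$C^1$ conjugacy, and we obtain it directly from Taylor's formula and polynomial
interpolation. The only dynamical input is Denjoy's theory for $C^2$
diffeomorphisms.

For $F_\alpha$ no smooth linearization is needed at all, and the conclusion
improves.

\begin{cor}\label{c.main}
For every irrational $\alpha$, the group $F_\alpha$ has no faithful action on
$[0,1]$ by $C^2$ diffeomorphisms.
\end{cor}

The proof of the corollary also dispenses with the two further results quoted in
\cite{Tr}, namely a criterion of Bieri and Strebel and the rigidity theorem for
locally moving groups from \cite{BMRT}. We use Kopell's lemma and H\"older's
theorem instead.

\section{Herman--Yoccoz theory}\label{s.HY}

We work with lifts of circle maps. Let $T$ be an increasing $C^2$ diffeomorphism
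of $\R$ that commutes with integer translations and has irrational rotation
number $\alpha$. Let $p_n/q_n$ be the convergents of $\alpha$, and write
\[
q_n\alpha-p_n=(-1)^n\theta_n,\qquad \beta_n=\theta_{n+1}/\theta_n,\qquad
T_n=T^{q_n}-p_n .
\]
We denote by $I_n(t)$ the segment with endpoints $t$ and $T_n(t)$, by $m_n(t)$
its length, and we set $M_n=\max m_n$. The following facts are classical
\cite[Chapter I]{dMvS}.
\begin{itemize}
\item \emph{Denjoy's theorem.} There is a continuous non-decreasing map $\Phi$,
commuting with integer translations, such that $\Phi\circ T=\Phi+\alpha$. Every
such map is a homeomorphism. In particular $M_n\to0$.
\item \emph{Denjoy's inequality.} There is a constant $V$ such that
$|\log DT_n|\le V$ for all $n$.
\item \emph{Combinatorics of rotations.} We have
$2\theta_{n+2}\le\theta_{n+1}+\theta_{n+2}\le\theta_n\le 1/q_{n+1}$. Modulo $1$,
the segments $T^i(I_n(t))=I_n(T^it)$ have disjoint interiors for
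$0\le i<q_{n+1}$, and they cover the circle for $0\le i<2q_{n+1}$.
\end{itemize}
Put $\psi=\Phi^{-1}$. Since $\psi-\mathrm{id}$ is periodic, we have
\begin{equation}\label{e.mean}
m_n(\psi(t))=\bigl|\psi(t+(-1)^n\theta_n)-\psi(t)\bigr|,\qquad
\int_0^1 m_n(\psi(t))\,dt=\theta_n .
\end{equation}

For $\delta\ge0$, we write $\alpha\in\mathcal D_\delta$ if
$|q\alpha-p|\ge cq^{-1-\delta}$ for some $c>0$ and all integers $p$ and $q\ge1$.
This gives $\theta_{n+1}\ge c\,\theta_n^{1+\delta}$. The next statement is known.
It is the $C^1$ part of the theorem of Katznelson and Ornstein \cite{KO}, which
extends those of Herman \cite{He} and Yoccoz \cite{Y84}. Khanin and Teplinsky
\cite{KT} gave a shorter proof for $r\le3$, a range that requires $\delta<1$.

\begin{thm}\label{t.lin}
If $\alpha\in\mathcal D_\delta$ and $T$ is of class $C^r$ with $r>2+\delta$, then
$\Phi$ is a $C^1$ diffeomorphism.
\end{thm}

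We deduce it, for all $\delta$ at once, from a single estimate. The estimate
involves no arithmetic condition and is proved in Appendix \ref{s.app}.

\begin{prop}\label{p.key}
Let $T$ be of class $C^r$ with $2<r<\infty$, and put $\tau=\min(1,r-2)$. Then,
uniformly in $t$, as $n\to\infty$,
\[
\frac{m_{n+1}(t)}{m_n(t)}=\beta_n\bigl(1+O(M_n^{\tau/2})\bigr)+O(M_n^{r-2}).
\]
\end{prop}

This is a variant of Yoccoz's inequality \cite{Y84} (see also \cite{EFK}), in
which $r\ge3$ is an integer and the last error term is $M_n^{(r-1)/2}$. The
exponent $r-2$ is what yields the threshold $2+\delta$. The comparison of
$\log M_n$ with $\log\theta_n$ below follows \cite{Y84,KT}.

\begin{proof}[Proof of Theorem \ref{t.lin}]
We may assume $r<\infty$, and we consider only large $n$. Proposition \ref{p.key}
gives $M_{n+1}\le(\beta_n+o(1))M_n$. Since $\beta_n<1$ and
$\beta_n\beta_{n+1}\le1/2$, the sequence $M_n$ decays exponentially.

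Fix $s$ with $\delta<s<r-2$, and call $n$ \emph{good} if $\beta_n\ge M_n^s$. For
good $n$ the proposition gives
\begin{equation}\label{e.good}
\Bigl|\log\frac{m_{n+1}}{\theta_{n+1}}-\log\frac{m_n}{\theta_n}\Bigr|\le\eta_n,
\qquad \eta_n:=C\bigl(M_n^{\tau/2}+M_n^{r-2-s}\bigr),\qquad \sum\eta_n<\infty .
\end{equation}
We claim that all large $n$ are good. Write $M_n=\theta_n^{\sigma_n}$, so that
$0<\sigma_n\le1$ by \eqref{e.mean}.

If $n$ is good, then
$M_{n+1}\le e^{\eta_n}\beta_nM_n\le e^{\eta_n}\theta_{n+1}^{\sigma_n}$. As
$\sigma_n|\log\theta_{n+1}|\ge|\log M_n|\ge1$, this gives
$\sigma_{n+1}\ge(1-\eta_n)\sigma_n$. If $n$ is not good, then
$M_{n+1}=O(M_n^{1+s})$, while $\theta_{n+1}\ge c\,\theta_n^{1+\delta}$. Hence
\[
\sigma_{n+1}\ge\Bigl(\frac{1+s}{1+\delta}-o(1)\Bigr)\sigma_n .
\]
If the second case occurred infinitely often, $\sigma_n$ would tend to infinity.
This proves the claim.

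By \eqref{e.good}, the functions $m_n/\theta_n$ converge uniformly to a positive
continuous function $\omega$. By \eqref{e.mean}, the difference quotients of
$\psi$ with step $(-1)^n\theta_n$ converge uniformly to $\omega\circ\psi$.
Integrating them over $[a,b]$ gives $\psi(b)-\psi(a)=\int_a^b\omega\circ\psi$ in
the limit. So $\psi$ is $C^1$ with positive derivative.
\end{proof}

\section{Local irrational rotations}

Let $X$ be an open interval and let $G\le\homeo_0(X)$ be a group of increasing
homeomorphisms. A \emph{$C^r$ smoothing} of $G$ is an action $u\mapsto\wt u$ of
$G$ by $C^r$ diffeomorphisms of $\R$, together with a non-decreasing surjection
$\varphi:\R\to X$ such that $\varphi\wt u=u\varphi$ for all $u\in G$. Such a map
$\varphi$ is continuous.

If a $C^r$ action on $\R$ is semi-conjugate to the standard action of $G$, there
is a non-decreasing equivariant map $\varphi:\R\to X$. When $G$ acts minimally,
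the image of $\varphi$ is dense, so $\varphi$ is onto and we have a smoothing.

The following is an equivalent form of \cite[Definition 3.2]{Tr}, which goes back
to \cite{HM}.

\begin{dfn}
A \emph{local rotation} $(y;f,g)$ in $G$ is given by $y\in X$ and $f,g\in G$ such
that $x:=g(y)<y<z:=f(y)$, the map $f$ is a translation on a neighborhood of
$[x,y]$, and $g$ is a translation on a neighborhood of $[y,z]$. Its \emph{angle}
is $\alpha=(z-y)/(z-x)$.
\end{dfn}

Moving $y$ slightly gives another local rotation with the same angle. The next
lemma closes up $[x,z]$ by means of the element $fg^{-1}$, as is customary for
commuting pairs in renormalization theory.

\begin{lem}\label{l.glue}
Let $r\ge2$. Suppose that $G$ has a $C^r$ smoothing and a local rotation
$(y;f,g)$ of irrational angle $\alpha$. After an arbitrarily small move of $y$
and a $C^r$ change of coordinate on $\R$, we have $\varphi^{-1}([x,z])=[0,1]$,
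and there are maps $T$ and $\Phi$ as in Section \ref{s.HY}, with $T$ of class
$C^r$ and rotation number $\alpha$, such that
\[
\varphi=x+(z-x)\Phi\quad\text{on }[0,1].
\]
In particular $\varphi$ is injective on $[0,1]$.
\end{lem}

\begin{proof}
The set $Y$ of points of $X$ with exactly one preimage under $\varphi$ is
$G$-invariant and has countable complement. Move $y$ into $Y$, and let
$\wt x<\wt y<\wt z$ be the preimages of $x,y,z$. The element $k=fg^{-1}$ is the
translation by $z-x$ near $x$, so $f=gk$ near $x$.

Choose an increasing $C^r$ diffeomorphism of $\R$ equal to $t\mapsto t-\wt x$
near $\wt x$ and to $t\mapsto\wt k^{-1}(t)-\wt x+1$ near $\wt z$. In this
coordinate $\wt x=0$, $\wt z=1$, and $\wt k(t)=t+1$ near $0$. Define
\[
T=\wt f\ \text{ on }[0,\wt y),\qquad T=\wt g+1\ \text{ on }[\wt y,1),\qquad
T(t+1)=T(t)+1 .
\]
Near $\wt y$ the two formulas agree, because $\wt f=\wt k\wt g=\wt g+1$ there.
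Near $0$, the map $T$ equals $\wt f$ on the right and $\wt g\wt k$ on the left.
These two maps agree at every $t$ near $0$ with $\varphi(t)\in Y$, since their
values lie in the same one-point fiber. Such points accumulate at $0$, so by
Taylor's formula the two maps have the same jet of order $\lfloor r\rfloor$ at
$0$. Hence $T$ is a $C^r$ diffeomorphism.

Define $\Phi$ on $[0,1]$ by the formula in the statement, and extend it by
$\Phi(t+1)=\Phi(t)+1$. Equivariance of $\varphi$ gives $\Phi\circ T=\Phi+\alpha$.
So $T$ has rotation number $\alpha$, and $\Phi$ is a homeomorphism by Denjoy's
theorem.
\end{proof}

We can now prove \cite[Theorem 3.4]{Tr}. That statement asks for two fixed points
of $h$, but one is enough.

\begin{thm}\label{t.main}
Let $G\le\homeo_0(X)$ satisfy the following conditions:
\begin{enumerate}
\item $G$ acts minimally on $X$;
\item $G$ has a local rotation $(y;f,g)$ of angle $\alpha\in\mathcal D_\delta$;
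\item some $h\in G$ fixes a point $\xi\in(x,z)$ and is not differentiable at
$\xi$.
\end{enumerate}
If $r>2+\delta$, then no $C^r$ action of $G$ on $\R$ is semi-conjugate to the
standard action.
\end{thm}

\begin{proof}
Such an action would give a $C^r$ smoothing. Apply Lemma \ref{l.glue}, keeping
$\xi$ inside $(x,z)$. By Theorem \ref{t.lin}, the map $\varphi$ is a $C^1$
diffeomorphism from $(0,1)$ onto $(x,z)$. Then $h=\varphi\wt h\varphi^{-1}$ is
$C^1$ near $\xi$, a contradiction.
\end{proof}

When the singularity of $h$ is the end of a PL bump, Denjoy's inequality can take
the place of Theorem \ref{t.lin}.

\begin{prop}\label{p.PL}
Suppose that $G$ has a local rotation $(y;f,g)$ of irrational angle, and an
element $h$ that is the identity just to the left of a point $\xi\in(x,z)$ and
affine of slope $\lambda>1$ just to its right. Then $G$ has no $C^2$ smoothing.
\end{prop}

\begin{proof}
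Taking a power of $h$, we may assume $\lambda\ge2$. Given a smoothing, apply
Lemma \ref{l.glue} and put $t_0=\varphi^{-1}(\xi)$. The map $\wt h$ is the
identity just to the left of $t_0$, so $D\wt h(t_0)=1$.

For large even $n$, the points $t_1=T_n(t_0)$ and $t_2=T_n(t_1)$ satisfy
$\varphi(t_i)=\xi+i(z-x)\theta_n$. As $\lambda\ge2$, we get $\wt h(t_1)\ge t_2$.
Denjoy's inequality then gives
\[
\frac{\wt h(t_1)-t_0}{t_1-t_0}\ge1+\frac{t_2-t_1}{t_1-t_0}\ge1+e^{-V}.
\]
Letting $n\to\infty$, we find $D\wt h(t_0)>1$, a contradiction.
\end{proof}

\section{Irrational slope Thompson groups}

We now deduce Corollary \ref{c.main} from Proposition \ref{p.PL}. Fix an
irrational $\alpha$. For an open interval $I\subset(0,1)$, let $G_I$ be the group
of elements of $F_\alpha$ that are the identity outside a compact subset of $I$.
Put $H_I=[G_I,G_I]$ and $H=H_{(0,1)}$.

\begin{lem}\label{l.bump}
The group $H_I$ has no fixed point in $I$, and $H$ satisfies the hypotheses of
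Proposition \ref{p.PL}.
\end{lem}

\begin{proof}
Let $\lambda=\max(\alpha^2,\alpha^{-2})$. Take $c,c',e$ in the dense ring
$\Z[\alpha,\alpha^{-1}]$ with $0<c<c+e<c'<c'+\lambda e<1$. They determine a
\emph{bump} in $F_\alpha$, which has slopes $\lambda,1,\lambda^{-1}$ on
$[c,c+e]$, $[c+e,c']$, $[c',c'+\lambda e]$ and is the identity elsewhere. On the
middle interval it is the translation by $(\lambda-1)e$.

Any point of $I$ is moved by some bump $a\in G_I$, and so has an open interval
$J\subset I$ around it with $a(J)\cap J=\emptyset$. For every $b\in G_J$, the
commutator $bab^{-1}a^{-1}\in H_I$ agrees with $b$ on $J$. This proves the first
assertion, and reduces the second to finding $f,g,h$ in $G_J$.

Fix $c<c'$ in $J$, let $y$ be their midpoint, and take $e$ small. Let $f$ and
$g^{-1}$ be the bumps with parameters $(c,c',e)$ and $(c,c',|\alpha|e)$. Then
$(y;f,g)$ is a local rotation of irrational angle $1/(1+|\alpha|)$. For $h$, take
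a bump in $G_J$ that starts at a point of $(x,z)$.
\end{proof}

It remains to turn a faithful action into a smoothing. A more general result,
valid in class $C^1$, is proved by Brum, Matte Bon, Rivas and Triestino
\cite{BMRT}. They point out that in class $C^2$ one can keep track of supports
with Kopell's lemma, a method also used by Mann \cite{Ma}. We follow this route.

\emph{Kopell's lemma} says that if $a,b$ are commuting $C^2$ diffeomorphisms of a
compact interval, and $b$ has an interior fixed point while $a$ has none, then
$b$ is the identity. \emph{H\"older's theorem} says that a group acting freely on
an open interval is abelian. See \cite{Na} for both. The following consequence is
well known. By the support of a map we mean the open set of points it moves.

\begin{lem}\label{l.kopell}
If $a\in\Diff^2_0([0,1])$ commutes with a subgroup $S\le\Diff_0^2([0,1])$, then
$[S,S]$ is trivial on the support of $a$.
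\end{lem}

\begin{proof}
Let $K$ be a component of the support of $a$. Suppose that an endpoint of $K$
lies in a component $K'$ of the support of some $b\in S$. Then $a$ fixes a point
of $K'$, so it preserves $K'$, and it is trivial there by Kopell's lemma. This is
absurd, as $K'$ meets $K$. Hence $S$ preserves $K$. By Kopell's lemma again, the
restriction of $S$ to $K$ acts freely, so it is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
Suppose that $F_\alpha$ acts faithfully on $[0,1]$ by $C^2$ diffeomorphisms. We
construct a $C^2$ smoothing of $H$, which contradicts Lemma \ref{l.bump} and
Proposition \ref{p.PL}.

For $u\in(0,1)$, let $L_u$, $R_u$ and $\Omega$ be the open sets of points moved,
in the smooth action, by $H_{(0,u)}$, $H_{(u,1)}$ and $H$ respectively. By
faithfulness $\Omega\ne\emptyset$. Since the groups $G_I$ consist of compactly
supported elements,
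\[
L_u=\bigcup_{v<u}L_v,\qquad R_u=\bigcup_{v>u}R_v,\qquad
\Omega=\bigcup_uL_u=\bigcup_uR_u .
\]
Lemma \ref{l.kopell} gives $L_u\cap R_u=\emptyset$. Moreover $L_v\cup R_u=\Omega$
whenever $u<v$. Indeed, by Lemma \ref{l.bump} any $w\in(0,1)$ is sent into
$(0,v)$ by an element of $H_{(u,1)}$, and this element conjugates $H_{(0,w)}$
into $H_{(0,v)}$. So $H_{(0,v)}$ and $H_{(u,1)}$ generate $H$.

For $t\in\Omega$, put $\varphi(t)=\inf\{u:t\in L_u\}$. The relations above give
$\{\varphi<u\}=L_u$ and $\{\varphi>u\}=R_u$. Hence $\varphi:\Omega\to(0,1)$ is
continuous, and it is equivariant by construction.

Let $K$ be a component of $\Omega$; it is $H$-invariant. If $t<t'$ in $K$ have
the same image $u$, then both are fixed by $H_{(0,u)}$ and $H_{(u,1)}$. The
compact interval $\varphi([t,t'])$ is then invariant under these two groups. So
are its endpoints, which must equal $u$ by Lemma \ref{l.bump}. Thus $\varphi|_K$
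has connected fibers, and is therefore monotone. Its image is an $H$-invariant
interval, hence all of $(0,1)$. Identifying $K$ smoothly with $\R$, with the
appropriate orientation, we obtain the smoothing.
\end{proof}

\appendix
\section{Direct computation}\label{s.app}

Here we prove Proposition \ref{p.key}. We show that, at the scale of $I_n$, the
function $m_{n+1}$ is close to a polynomial of bounded degree. It is also almost
invariant under $T_n$, and interpolation then forces it to be almost constant.

Working at a minimum of $m_n$, and spreading the result by the dynamics, is
Yoccoz's idea \cite{Y84}. Lemma \ref{l.N} is a form of his bound on the
nonlinearity, and the control of complex orbits is in the spirit of \cite{Y02}.
Lemma \ref{l.poly} replaces his estimates of higher derivatives of the iterates;
we have not found it in the literature.

Take $n$ large and write
\[
M=M_n,\qquad m=\min m_n,\qquad \eps=M^{\tau/2},\qquad \cN(T)=D\log DT .
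\]
Throughout, $0\le j\le2q_{n+1}$. Implied constants never depend on $n$, on $j$ or
on the points considered. Given $t\in\R$, put $t_i=T^i(t)$ and
$\lambda_i=DT^i(t)$.

The segments $I_n(t_i)$, $i<2q_{n+1}$, have total length at most $2$, and
$\log DT$ is Lipschitz. So $\log DT^i$ has bounded oscillation on $I_n(t)$, which
gives $m\lambda_i=O(|I_n(t_i)|)$. Therefore
\begin{equation}\label{e.sum}
\max_{i<j}m\lambda_i=O(M),\qquad \sum_{i<j}m\lambda_i=O(1).
\end{equation}

We will use one computation twice. Let $w_0\ne0$ and $w_1,\dots,w_j$ be real or
complex numbers such that, for $i<j$,
\begin{equation}\label{e.rec}
|w_i|\le M^{1/2},\qquad
w_{i+1}=DT(t_i)\,w_i+\tfrac12D^2T(t_i)\,w_i^2+O(|w_i|^{2+\tau}).
\end{equation}
Then no $w_i$ vanishes, and taking reciprocals gives
\[
\frac{\lambda_{i+1}}{w_{i+1}}
=\frac{\lambda_i}{w_i}-\frac12\lambda_i\,\cN(T)(t_i)+O(\lambda_i\eps).
\]
By the chain rule, $\cN(T^j)(t)=\sum_{i<j}\lambda_i\,\cN(T)(t_i)$. Summing over
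$i$ and using \eqref{e.sum}, we obtain
\begin{equation}\label{e.inv}
\frac{\lambda_j}{w_j}=\frac1{w_0}-\frac12\cN(T^j)(t)+O(\eps/m).
\end{equation}

\begin{lem}\label{l.N}
We have $\cN(T^j)=O(\eps/m)$ on $\R$. In particular, $\log DT^j$ has oscillation
$O(\eps)$ on intervals of length $O(m)$.
\end{lem}

\begin{proof}
Let $K=\lfloor M^{-1/2}\rfloor$, $w_0=\pm Km$ and $w_i=T^i(t+w_0)-t_i$. The map
$T_n$ moves all points in the same direction, by at least $m$ and at most $M$. So
$t+w_0$ lies between $T_n^{-K}(t)$ and $T_n^K(t)$. Applying $T^i$, which commutes
with $T_n$, we get $|w_i|\le KM\le M^{1/2}$. Hence \eqref{e.rec} holds, by
Taylor's formula.

The left side of \eqref{e.inv} has the sign of $w_0$. The two choices of sign
therefore give
\[
\tfrac12|\cN(T^j)(t)|\le\frac1{Km}+O(\eps/m)=O(\eps/m).\qedhere
\]
\end{proof}

Fix an integer $d\ge4(r-2)/\tau$.

\begin{lem}\label{l.poly}
On any interval $U$ of length $O(m)$, the function $m_{n+1}$ differs by
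$O(mM^{r-2})$ from a polynomial of degree at most $d$.
\end{lem}

\begin{proof}
Fix $t\in U$ and put $q=q_{n+1}$. Let $P_i$ be the Taylor polynomial of degree
$\lfloor r\rfloor$ at $0$ of $w\mapsto T(t_i+w)-t_{i+1}$. Set $W_0(z)=z$ and
$W_{i+1}=P_i\circ W_i$. We first claim that, for $j\le q$,
\begin{equation}\label{e.disc}
|W_j(z)|\le2\lambda_j|z|\qquad\text{for complex $z$ with }
|z|\le\varrho:=m\eps^{-1/2}.
\end{equation}
Suppose that this holds for all $i<j$. Then $|W_i(z)|=O(M^{3/4})$ by
\eqref{e.sum}, so the numbers $W_i(z)$ satisfy \eqref{e.rec} when $z\ne0$. By
\eqref{e.inv} and Lemma \ref{l.N}, we get $\lambda_jz/W_j(z)=1+O(\eps^{1/2})$.
The constants do not depend on $j$, so the claim follows by induction.

Next let $z$ be real with $t+z\in U$, and put $w_i=T^i(t+z)-t_i$. Both $w_i$ and
$W_i(z)$ are $O(m\lambda_i)$, by Lemma \ref{l.N} and \eqref{e.disc}. Thus
$w_{i+1}=P_i(w_i)+O((m\lambda_i)^r)$, and $DP_i=DT(t_i)(1+O(m\lambda_i))$ between
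$w_i$ and $W_i(z)$. The errors $e_i=|w_i-W_i(z)|/(m\lambda_i)$ therefore satisfy
\[
e_0=0,\qquad e_{i+1}\le(1+Cm\lambda_i)\,e_i+C(m\lambda_i)^{r-1}.
\]
By \eqref{e.sum}, the product of the factors $1+Cm\lambda_i$ is bounded, and
$\sum_{i<q}(m\lambda_i)^{r-1}=O(M^{r-2})$. Since $\lambda_q=O(1)$ by Denjoy's
inequality, we conclude that $w_q=W_q(z)+O(mM^{r-2})$.

Finally, $W_q=O(\varrho)$ on the disc of radius $\varrho$. By Cauchy's estimates,
for $z=O(m)$ the terms of $W_q$ of degree greater than $d$ contribute
\[
O\bigl(\varrho\,(m/\varrho)^{d+1}\bigr)=O(m\eps^{d/2})=O(mM^{r-2}).
\]
This proves the lemma, because $m_{n+1}(t+z)=(-1)^{n+1}(T_{n+1}(t)-t+w_q-z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
Let $x_0$ be a minimum point of $m_n$, so that $DT_n(x_0)=1$. Put
$x_k=T_n^k(x_0)$, and let $U$ be the segment between $x_{-1}$ and $x_{d+1}$.
Denjoy's inequality gives $|U|=O(m)$. By Lemma \ref{l.N} we have $DT_n=1+O(\eps)$
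on $U$, and hence $m_n=m(1+O(\eps))$ on $U$.

If $t$ lies between $x_0$ and $x_d$, then $I_n(t)$ and $I_{n+1}(t)$ are contained
in $U$. So Lemma \ref{l.N} gives
\begin{equation}\label{e.transport}
m_\nu(T^jt)=DT^j(x_0)\,m_\nu(t)\,(1+O(\eps))\qquad\text{for }\nu=n,\,n+1 .
\end{equation}

Write $m_{n+1}(x_0)=\gamma m$. Taking $j=q_n$ in \eqref{e.transport} repeatedly,
we see that $m_{n+1}-\gamma m$ is $O(\eps\gamma m)$ at the $d+1$ points
$x_0,\dots,x_d$. These points are at least $m$ apart, so their Lagrange
interpolation polynomials are $O(1)$ on $U$. By Lemma \ref{l.poly}, it follows
that $m_{n+1}-\gamma m=O(\eps\gamma m+mM^{r-2})$ on all of $U$. Thus, on $U$,
\begin{equation}\label{e.final}
m_{n+1}/m_n=\gamma\,(1+O(\eps))+O(M^{r-2}).
\end{equation}

The segments $T^j(I_n(x_0))$ cover the circle, so \eqref{e.transport} extends
\eqref{e.final} to all of $\R$. By \eqref{e.mean}, the function
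$m_{n+1}-\beta_nm_n$ vanishes at some point. Evaluating \eqref{e.final} there
gives $\gamma=\beta_n(1+O(\eps))+O(M^{r-2})$, and the proposition follows.
\end{proof}

\end{document}
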